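# Congruences and simplicity of Steinberg algebras over arbitrary semirings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nam and Zumbrägel characterized the congruence-simple Steinberg algebras of Hausdorff ample groupoids over commutative semirings, and later those of second countable ample groupoids over semifields. We give a characterization for all ample groupoids and all coefficients, commutative or not, unital or not. For unital coefficients we also determine the whole congruence lattice and all congruence-simple quotients that are not rings. Finally, we determine exactly how simplicity can depend on the coefficients. In particular, simplicity over the Boolean semifield is strictly stronger than simplicity over all fields.

## 1. Introduction

### Setting

A *hemiring* is a commutative monoid $(S,+,0)$ with an associative multiplication that distributes over addition and has $0$ as an absorbing element. A *semiring* is a hemiring with an identity $1\ne0$. Rings need not be unital. A hemiring is *idempotent* if $a+a=a$ for all $a$. Throughout, **simple means congruence-simple**, that is, having exactly two congruences. We write $\mathbb B$ for the Boolean semifield.

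Let $G$ be a nonempty ample groupoid, with source map $s$, range map $r$ and locally compact Hausdorff unit space $X$. We do not assume that $G$ is Hausdorff or second countable. *Bisection* always means compact open bisection. We write $G_x^y$ for the set of arrows from $x$ to $y$. The groupoid is *minimal* if every orbit is dense, and *effective* if the interior of its isotropy is $X$.

For a hemiring $S$, let $a1_B$ be the function equal to $a\in S$ on $B$ and to $0$ elsewhere. The *Steinberg algebra* $A_S(G)$ consists of the finite sums of such functions, with $B$ a bisection. Its product is convolution, so $(a1_B)(b1_C)=ab1_{BC}$ (see [St, NZ1, NZ2]).

For $f\in A_S(G)$ and $x,y\in X$, define the finite sums
$$f_{y,x}=\sum_{\gamma\in G_x^y}f(\gamma)\,\gamma,\qquad f_x=f_{x,x}\in S[G_x^x],\qquad \hat f(y,x)=\sum_{\gamma\in G_x^y}f(\gamma)\in S .$$
The map $\varepsilon_S\colon f\mapsto\hat f$ is a homomorphism into the row- and column-finite $X\times X$ matrices over $S$.

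For a compact open $K\subseteq G$, put $\operatorname{Fix}(K)=\{x\in X: K\cap G_x^x\neq\emptyset\}$. Effectiveness says exactly that $\operatorname{int}\operatorname{Fix}(B)\subseteq B$ for every bisection $B$.

**Definition.** $G$ is *jointly effective* if $\operatorname{int}\operatorname{Fix}(K)\subseteq K$ for every compact open $K\subseteq G$.

By Lemma 2.3, this holds if and only if $G$ is effective and every compact open set is *regular open*, that is, equal to the interior of its closure.

### The best previous results

1. For Hausdorff $G$ and a commutative semiring $S$, the algebra $A_S(G)$ is simple if and only if $S$ is a field or $\mathbb B$ and $G$ is minimal and effective [NZ1, Theorem 3.5].
2. The sequel [NZ2] allows non-Hausdorff $G$, using congruence versions of the singular ideal of [N, CEPSS]. Its characterization requires $G$ to be second countable and $S$ to be a commutative semifield.
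3. For a field $F$ and any $G$, Steinberg and Szakács [SS, Theorem A] proved that $A_F(G)$ is simple if and only if $G$ is minimal and effective and $A_F(G)$ has no nonzero singular function. Here $f$ is *singular* if $\{\gamma:f(\gamma)\ne0\}$ has empty interior. They also determined how this depends on $F$ [SS, Theorem C].
4. For Hausdorff $G$ and a commutative unital ring, Rigby and van den Hove [RH, §3] classified all ideals, extending the strongly effective case [CEHS]. Ideals correspond to open families in the isotropy group algebras satisfying three conditions (D1)–(D3). They leave open whether (D3) follows from the other two.

### New results

The additive group of a simple ring is a vector space over a unique prime field (Lemma 2.1), which we call its prime field.

**Theorem A (simplicity).** *Let $G$ be any ample groupoid and $S$ any hemiring with nonzero multiplication. The following are equivalent.*

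1. *$A_S(G)$ is simple.*
2. *$S$ is simple, $G$ is minimal, and $\varepsilon_S$ is injective.*
3. *$S$ is simple, $G$ is minimal, and one of the following holds:*
   - *$S$ is idempotent and $G$ is jointly effective;*
   - *$S$ is a ring with prime field $F$, $G$ is effective, and $A_F(G)$ has no nonzero singular function.*

*In particular, for Hausdorff $G$, the algebra $A_S(G)$ is simple if and only if $S$ is simple and $G$ is minimal and effective.*

This removes the Hausdorff, countability, commutativity, semifield and unitality hypotheses of [NZ1, NZ2]. The case of zero multiplication is trivial. There, evaluation at an arrow is a homomorphism onto $S$, so $A_S(G)$ is simple exactly when $S$ is simple and $G$ is a point.

For a semiring $S$, an *isotropy system* is a family $\theta=(\theta_x)_{x\in X}$ of congruences on the group semirings $S[G_x^x]$ such that:

- **(I1)** conjugation by each $\gamma\in G_x^y$ carries $\theta_x$ onto $\theta_y$;
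- **(I2)** for all $f,g\in A_S(G)$, the set $\{x: f_x\mathrel{\theta_x}g_x\}$ is open.

**Theorem B (all congruences).** *For any ample groupoid $G$ and any semiring $S$, the assignment*
$$\rho\longmapsto(\rho_x)_{x\in X},\qquad \rho_x=\{(f_x,g_x): f\mathrel\rho g\},$$
*is an order isomorphism from the congruence lattice of $A_S(G)$ onto the set of isotropy systems.*

This extends the classification in [RH] to non-Hausdorff groupoids and arbitrary semirings. In their setting, isotropy systems are exactly the open families satisfying (D1) and (D2). So Theorem B also answers their question: (D3) is redundant.

For an invariant set $Z\subseteq X$ and a congruence $\sigma$ on $S$, define the congruence
$$\kappa(Z,\sigma)=\{(f,g):\hat f(y,x)\mathrel\sigma\hat g(y,x)\text{ for all }x,y\in Z\}.$$

**Theorem C (simple quotients).** *Let $G$ be any ample groupoid and $S$ any semiring. The congruences on $A_S(G)$ whose quotient is simple and not a ring are exactly the $\kappa(Y,\sigma)$, where $Y$ is a minimal nonempty closed invariant set and $S/\sigma$ is simple and not a ring. The pair $(Y,\sigma)$ is unique.*

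For example, if $G$ is minimal, then $A_{\mathbb B}(G)$ has exactly one maximal congruence, whatever the isotropy. Over a field this already fails for groups.

Let $\mathcal P=\{\mathbb B,\mathbb Q,\mathbb F_2,\mathbb F_3,\mathbb F_5,\dots\}$ and $\Sigma(G)=\{F\in\mathcal P: A_F(G)\text{ is simple}\}$. By Theorem A, this set decides the simplicity of $A_S(G)$ for every simple $S$ with nonzero multiplication.

**Theorem D (dependence on coefficients).** *The sets that occur as $\Sigma(G)$ are exactly*
$$\emptyset,\qquad \mathcal P,\qquad \{\mathbb Q\}\cup\{\mathbb F_p:p\in P\}\quad(P\text{ any set of primes}).$$
*Each occurs for a second countable, minimal, effective groupoid. In particular, simplicity over $\mathbb B$ implies simplicity over every field, and the converse is false.*

The part of Theorem D that concerns only fields is due to [SS]. What we add is the exact position of $\mathbb B$.

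**Credit for ideas.** The representation $\varepsilon_S$ is used in [BCFS, NZ1, NZ2] to show that effectiveness is necessary. The regular-open condition appears in [CEPSS] as a sufficient condition over fields. Compression near a well-chosen unit is used in [N, NZ2], and two-sided localization at isotropy groups is used in [RH].

## 2. Preliminaries

For a bisection $B$ and $x\in s(B)$, let $Bx$ be the arrow of $B$ with source $x$, and let $B\cdot x$ be its range. The letters $U,V,W$ denote compact open subsets of $X$. For $f=\sum a_i1_{B_i}$ and bisections $B,C$, the translate $1_Bf1_C=\sum a_i1_{BB_iC}$ makes sense even if $S$ has no identity.

If $K\subseteq G$ is compact, then $(r,s)(K)$ is closed in $X\times X$. Hence $\operatorname{Fix}(K)$ is closed, and
$$K\cap G_x^y=\emptyset\ \Longrightarrow\ UKV=\emptyset\ \text{ for all small enough } U\ni y,\ V\ni x. \tag{2.1}$$

If $Y\subseteq X$ is closed and invariant, then $G|_Y$ is ample and restriction is a homomorphism $A_S(G)\to A_S(G|_Y)$. It is surjective. Indeed, a bisection of $G|_Y$ is a finite union of sets $B_i\cap G|_Y$ with $B_i$ bisections of $G$, and we may shrink the $B_i$ to have disjoint sources without changing this union.

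The first lemma is well known (compare [Z]).

**Lemma 2.1.** *A simple hemiring is either idempotent or a ring. The additive group of a simple ring is a vector space over a prime field.*

*Proof.* Write $a\preceq b$ if $a+c=nb$ for some $c\in S$ and $n\geq1$. The relation $a\preceq b\preceq a$ is a congruence that relates $a$ to $a+a$. If it is equality, then $S$ is idempotent. If it is universal, then $a\preceq0$ for all $a$, so $S$ is a ring.

In a ring, multiplication by a prime $p$ has ideals as its kernel and image. So in a simple ring it is either zero for some $p$ or bijective for all $p$. ∎

**Lemma 2.2 (local form).** *Let $f,g\in A_S(G)$ and $x,y\in X$. There are $U\ni y$, $V\ni x$, distinct arrows $\gamma_1,\dots,\gamma_m\in G_x^y$ with $m\ge0$, and bisections $C_k=UC_kV\ni\gamma_k$, such that*
$$1_Uf1_V=\sum_k f(\gamma_k)1_{C_k},\qquad 1_Ug1_V=\sum_k g(\gamma_k)1_{C_k}.$$
*Both $f$ and $g$ vanish on the rest of $G_x^y$. In particular, if $f_{y,x}=g_{y,x}$, then $1_Uf1_V=1_Ug1_V$ for all small enough $U\ni y$ and $V\ni x$.*

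*Proof.* Write $f=\sum a_i1_{B_i}$ and $g=\sum b_i1_{B_i}$ over a common finite list of bisections. Let the $\gamma_k$ be the elements of $G_x^y\cap\bigcup B_i$.

By (2.1), choose $U,V$ so that $UB_iV=\emptyset$ whenever $B_i$ misses $G_x^y$. Shrink $V$ so that $V\subseteq s(B_i\cap B_j)$ whenever $B_i$ and $B_j$ contain the same $\gamma_k$. Then $UB_iV$ is the same set $C_k$ for all $i$ with $\gamma_k\in B_i$. Each $B_i$ contains at most one $\gamma_k$, so collecting terms gives the formulas. ∎

**Lemma 2.3.** *$G$ is jointly effective if and only if it is effective and every compact open subset of $G$ is regular open. In particular, an effective Hausdorff groupoid is jointly effective.*

*Proof.* Suppose $G$ is jointly effective. Then it is effective. Let $K$ be compact open and let $C\subseteq\overline K$ be a bisection. The set $s(C\cap K)$ is dense in $s(C)$ and lies in the closed set $\operatorname{Fix}(C^{-1}K)$. Thus $s(C)\subseteq\operatorname{int}\operatorname{Fix}(C^{-1}K)\subseteq C^{-1}K$, and so $C\subseteq CC^{-1}K\subseteq K$. Hence $\operatorname{int}\overline K=K$.

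Conversely, let $K=B_1\cup\dots\cup B_n$ be a union of bisections and put $O=\operatorname{int}\operatorname{Fix}(K)$. The finitely many closed sets $\operatorname{Fix}(B_i)$ cover $O$, so their interiors cover a dense subset of $O$. By effectiveness these interiors lie in $K$. Thus $O\subseteq\operatorname{int}\overline K=K$. ∎

**Lemma 2.4.** *Let $G$ be jointly effective, and let $C_1,\dots,C_m$ be bisections such that the arrows $C_kx$ are defined and distinct. Then there is $z\in s(C_1)$ such that no $C_k$ with $k\ge2$ contains an arrow from $z$ to $C_1\cdot z$.*

*Proof.* The compact open set $K=\bigcup_{k\geq2}C_1^{-1}C_k$ does not contain $x$. So the neighbourhood $s(C_1)$ of $x$ is not contained in $\operatorname{Fix}(K)$. Take $z\in s(C_1)\setminus\operatorname{Fix}(K)$. ∎

## 3. Proof of Theorem A

The key step needs no assumption on the isotropy. In particular, it does not use units with trivial isotropy, which may not exist even when $G$ is minimal and effective [SS].

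**Proposition 3.1.** *If $G$ is minimal and $S$ is simple with nonzero multiplication, then the image of $\varepsilon_S$ is simple.*

*Proof.* The relation "$ca=cb$ for all $c$" is a congruence on $S$. It is not universal, so it is equality. The same holds on the right. Therefore
$$a\neq b\ \Longrightarrow\ cad\neq cbd\ \text{ for some }c,d\in S.\tag{3.1}$$

The image of $\varepsilon_S$ is nonzero. Let $\rho$ be a congruence on $A_S(G)$ that strictly contains $\ker\varepsilon_S=\{(f,g):\hat f=\hat g\}$. We show that $\rho$ is universal.

Choose $f\mathrel\rho g$ and $x,y$ with $\hat f(y,x)\ne\hat g(y,x)$. Write $f=\sum a_j1_{B_j}$ and $g=\sum b_j1_{B_j}$. The finitely many sets
$$E_{ij}=\operatorname{Fix}(B_i^{-1}B_j)=\{z\in s(B_i)\cap s(B_j):B_i\cdot z=B_j\cdot z\}$$
are closed. So the complement $D$ of the union of their boundaries is dense in $X$.

*Step 1: $\hat f$ and $\hat g$ differ in a column indexed by $D$.* Apply Lemma 2.2 at $(y,x)$. Here $m\ge1$, and $\bigcap_k s(C_k)\subseteq V$ is a neighbourhood of $x$. Choose $z\in D$ in this neighbourhood. Summing over the arrows with source $z$ gives
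$$\sum_{w\in U}\hat f(w,z)=\sum_kf(\gamma_k)=\hat f(y,x),$$
and likewise for $g$. Hence there is $w$ for which $a=\hat f(w,z)$ and $b=\hat g(w,z)$ differ. Then $w=B_i\cdot z$ for some $i$, and
$$a=\sum_{j:\,z\in E_{ij}}a_j,\qquad b=\sum_{j:\,z\in E_{ij}}b_j .$$

*Step 2: compression.* Using $z\in D$ and (2.1), choose $W\ni z$ such that, for each $j$:

- if $z\in E_{ij}$, then $W\subseteq E_{ij}$;
- if $z\notin E_{ij}$, then $WB_i^{-1}B_jW=\emptyset$.

In the first case, $WB_i^{-1}B_jW$ consists of exactly one loop at each point of $W$. So for all $c,d\in S$, the elements $(c1_{WB_i^{-1}})\,f\,(d1_W)$ and $cad\,1_W$ have the same image under $\varepsilon_S$. The same holds for $g$ and $b$. Since $\rho\supseteq\ker\varepsilon_S$, we get $cad\,1_W\mathrel\rho cbd\,1_W$.

For any bisection $B$, put $\tau_B=\{(p,q):p1_B\mathrel\rho q1_B\}$. This is a congruence on $S$, as one sees by multiplying on the left by $t1_{r(B)}$ and on the right by $t1_{s(B)}$. By (3.1), $\tau_W$ is not equality, so it is universal. Thus $p1_W\mathrel\rho0$ for all $p\in S$.

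*Step 3: minimality.* By (3.1), we can fix $c,p,d$ with $e=cpd\ne0$. For all bisections $C,C'$,
$$e1_{CWC'}=(c1_C)(p1_W)(d1_{C'})\mathrel\rho0 .$$
Since $W$ meets every orbit, the sets $CWC'$ cover $G$. A compact open subset of such a set has the same form. Every bisection $B$ is compact, Hausdorff and totally disconnected, so it is a finite disjoint union of such sets. Hence $e1_B\mathrel\rho0$.

It follows that every $\tau_B$ is universal. So every element of $A_S(G)$ is $\rho$-related to $0$. ∎

**Proposition 3.2.** *Let $S$ be a nonzero hemiring.*

*(a) If $G$ is jointly effective, then $\varepsilon_S$ is injective.*

*(b) If $S$ is idempotent and $\varepsilon_S$ is injective, then $G$ is jointly effective.*

*(c) If $(S,+)$ is a vector space over a prime field $F$, then $\varepsilon_S$ is injective if and only if $\varepsilon_F$ is.*

*Proof.* (a) Suppose $f(\gamma)\neq g(\gamma)$. Apply Lemma 2.2 at $(r(\gamma),s(\gamma))$, numbering the arrows so that $\gamma_1=\gamma$. Take $z$ from Lemma 2.4 and put $w=C_1\cdot z$. Then $(w,z)\in U\times V$, and
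$$\hat f(w,z)=f(\gamma)\ne g(\gamma)=\hat g(w,z).$$

(b) Fix $a\ne0$. By idempotency, $a1_K\in A_S(G)$ for every compact open $K$. Its matrix equals $a$ on $(r,s)(K)$ and $0$ elsewhere. If $V\subseteq\operatorname{Fix}(K)$, then $a1_K$ and $a1_{K\cup V}$ have the same matrix. So $V\subseteq K$.

(c) Let $(e_j)$ be a basis of $S$ over $F$. The elements of $A_S(G)$ are exactly the finite sums $f=\sum_j f^{(j)}e_j$ with $f^{(j)}\in A_F(G)$, and the $f^{(j)}$ are unique. The claim follows from $\varepsilon_S(f)=\sum_j\varepsilon_F(f^{(j)})e_j$. ∎

**Proof of Theorem A.** (1)⇒(2). A congruence $\sigma$ on $S$ induces the pointwise congruence on $A_S(G)$. For $V\neq\emptyset$, this relates $a1_V$ to $b1_V$ exactly when $a\mathrel\sigma b$. So $S$ is simple. Restriction to a nonempty proper closed invariant set would be a nonzero, noninjective homomorphism. So $G$ is minimal. Finally, $\varepsilon_S$ is nonzero and hence injective.

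(2)⇒(1) is Proposition 3.1.

(2)⇔(3). Let $S$ be simple and $G$ minimal, and apply Lemma 2.1. If $S$ is idempotent, use Proposition 3.2(a) and (b). If $S$ is a ring with prime field $F$, then $\varepsilon_S$ is injective if and only if $\varepsilon_F$ is, by Proposition 3.2(c). By (1)⇔(2) for $F$, this holds if and only if $A_F(G)$ is simple. Now apply [SS, Theorem A], as stated in the introduction.

For Hausdorff $G$, all elements of $A_F(G)$ are locally constant, so no nonzero element is singular. The last assertion now follows from Lemma 2.3. ∎

## 4. The congruence lattice

From now on $S$ is a semiring, and $A=A_S(G)$. Each map $A\to S[G_x^x]$, $f\mapsto f_x$, is additive and surjective. If a bisection $B$ contains $\gamma\in G_x^y$, then
$$(1_{B^{-1}}f)_x=\gamma^{-1}f_{y,x}.\tag{4.1}$$

**Proof of Theorem B.**

*Step 1: $(\rho_x)$ is an isotropy system.* We claim that
$$f_x\mathrel{\rho_x}g_x\iff 1_Vf1_V\mathrel\rho1_Vg1_V\ \text{ for some }V\ni x.\tag{4.2}$$
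The implication ⇐ is clear. For ⇒, choose $f'\mathrel\rho g'$ with $f'_x=f_x$ and $g'_x=g_x$. By Lemma 2.2, $1_Vf1_V=1_Vf'1_V$ and $1_Vg1_V=1_Vg'1_V$ for small $V$. This proves the claim.

The right side of (4.2) persists when $V$ shrinks. So (4.2) shows that $\rho_x$ is transitive and that (I2) holds. Reflexivity, symmetry and compatibility with addition are clear.

If $\beta\in B\cap G_x^y$ and $\delta\in C\cap G_y^x$, then
$$\big((a1_B)f(b1_C)\big)_y=(a\beta)\,f_x\,(b\delta).$$
This gives (I1). For $y=x$ it shows that $\rho_x$ is compatible with multiplication by monomials, and hence with all multiplication.

*Step 2: the inverse map.* Given an isotropy system $\theta$, define
$$f\mathrel{\tilde\theta}g\iff \gamma^{-1}f_{y,x}\mathrel{\theta_x}\gamma^{-1}g_{y,x}\quad\text{for all }x,y\in X\text{ and }\gamma\in G_x^y.$$
Since $\theta_x$ is a congruence, it suffices to test one $\gamma$ for each pair $(y,x)$.

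Clearly $\tilde\theta$ is an equivalence relation compatible with addition. Let $\gamma\in G_x^y$. The component $((a1_B)f)_{y,x}$ vanishes unless $B$ contains an arrow $\beta$ with range $y$. In that case
$$\gamma^{-1}\big((a1_B)f\big)_{y,x}=a\,(\beta^{-1}\gamma)^{-1}f_{s(\beta),x}.$$
The component $(f(a1_B))_{y,x}$ vanishes unless $B$ contains an arrow $\beta$ with source $x$. In that case
$$\gamma^{-1}\big(f(a1_B)\big)_{y,x}=\beta^{-1}\Big((\gamma\beta^{-1})^{-1}f_{y,r(\beta)}\,a\Big)\beta .$$
Together with (I1), these formulas show that $\tilde\theta$ is a congruence.

*Step 3: if $\theta=(\rho_x)$, then $\tilde\theta=\rho$.* Equation (4.1) gives $\rho\subseteq\tilde\theta$. Conversely, let $f\mathrel{\tilde\theta}g$. We first show that each $(y,x)$ has a neighbourhood $U\times V$ with
$$1_Uf1_V\mathrel\rho1_Ug1_V.\tag{4.3}$$
If $G_x^y=\emptyset$, both sides vanish for small $U,V$. Otherwise choose a bisection $B$ meeting $G_x^y$. By (4.1) and (4.2), there is $V$ with $x\in V\subseteq s(B)$ and $1_{VB^{-1}}f1_V\mathrel\rho1_{VB^{-1}}g1_V$. Multiplying on the left by $1_B$ gives (4.3) with $U=BVB^{-1}$.

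Choose a compact open $L\subseteq X$ with $f=1_Lf1_L$ and $g=1_Lg1_L$. Cover $L\times L$ by finitely many rectangles satisfying (4.3). Their sides generate a finite partition of $L$ into compact open sets $W_k$, and each $W_k\times W_l$ lies in one of the rectangles. So $1_{W_k}f1_{W_l}\mathrel\rho1_{W_k}g1_{W_l}$ for all $k,l$. Summing gives $f\mathrel\rho g$.

*Step 4: $(\tilde\theta)_x=\theta_x$.* Taking $\gamma=x$ in the definition gives $(\tilde\theta)_x\subseteq\theta_x$.

Conversely, let $u=\sum a_i\gamma_i$ and $v=\sum b_i\gamma_i$ be $\theta_x$-related. Choose bisections $B_i\ni\gamma_i$, and put $f=\sum a_i1_{B_i}$ and $g=\sum b_i1_{B_i}$. For each $i$ we have $\gamma_i^{-1}u\mathrel{\theta_x}\gamma_i^{-1}v$. By (4.1) and finitely many applications of (I2), there is $V\ni x$ such that
$$(1_{B_i^{-1}}f)_z\mathrel{\theta_z}(1_{B_i^{-1}}g)_z\qquad\text{for all }z\in V\text{ and all }i.\tag{4.4}$$

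We claim that $f1_V\mathrel{\tilde\theta}g1_V$. The $(w,z)$-components of both functions vanish unless $z\in V$ and $w=B_i\cdot z$ for some $i$. In that case, by (4.1), the required relation for the arrow $B_iz$ is (4.4). This proves the claim. Since $(f1_V)_x=u$ and $(g1_V)_x=v$, we get $(u,v)\in(\tilde\theta)_x$.

The two maps are mutually inverse and preserve inclusions. ∎

We can now say exactly when the isotropy contributes nothing to the lattice. A *coefficient system* is a family $\sigma=(\sigma_x)_{x\in X}$ of congruences on $S$ that is constant on orbits and for which every set $\{x:a\mathrel{\sigma_x}b\}$ is open. It defines a congruence
$$\rho^\sigma=\{(f,g):f(\gamma)\mathrel{\sigma_{s(\gamma)}}g(\gamma)\text{ for all }\gamma\in G\}.$$

**Corollary 4.1.** *The following are equivalent.*

1. *$G|_Y$ is jointly effective for every nonempty closed invariant set $Y$.*
2. *For every semiring $S$, the map $\sigma\mapsto\rho^\sigma$ is a bijection from the coefficient systems onto the congruences on $A_S(G)$.*
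3. *Every congruence on $A_{\mathbb B}(G)$ is the kernel of restriction to a closed invariant set.*

For Hausdorff $G$, condition (1) is strong effectiveness, the hypothesis of [CEHS].

*Proof.* (1)⇒(2). The map is injective, because $a\mathrel{\sigma_x}b$ holds exactly when $a1_V\mathrel{\rho^\sigma}b1_V$ for some $V\ni x$.

Given a congruence $\rho$, let $\sigma_x$ be the restriction of $\rho_x$ to $S\subseteq S[G_x^x]$. By (I1) and (I2), this is a coefficient system. By Step 3 above, $\rho=\rho^\sigma$ follows once we show that, for distinct $\gamma_k\in G_x^x$,
$$\sum a_k\gamma_k\mathrel{\rho_x}\sum b_k\gamma_k\iff a_k\mathrel{\sigma_x}b_k\text{ for all }k.$$

The implication ⇐ is clear. Suppose that the left side holds but, say, $(a_1,b_1)\notin\sigma_x$. Then $Y=\{z:(a_1,b_1)\notin\sigma_z\}$ is closed and invariant and contains $x$. By (4.2), there are bisections $C_k\ni\gamma_k$ such that $f=\sum a_k1_{C_k}$ and $g=\sum b_k1_{C_k}$ are $\rho$-related. Lemma 2.4, applied in $G|_Y$, gives $z\in Y$ with $(1_{C_1^{-1}}f)_z=a_1$ and $(1_{C_1^{-1}}g)_z=b_1$. Thus $a_1\mathrel{\sigma_z}b_1$, a contradiction.

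(2)⇒(3). A coefficient system over $\mathbb B$ is given by the closed invariant set on which $\sigma_x$ is equality, and $\rho^\sigma$ is the kernel of restriction to that set.

(3)⇒(1). Given $Y$, the kernel of $f\mapsto\hat f|_{Y\times Y}$ is the kernel of restriction to some closed invariant set $Y'$. Testing the pairs $(1_V,0)$ gives $Y'=Y$. Since restriction is surjective, $\varepsilon_{\mathbb B}$ is injective for $G|_Y$. Apply Proposition 3.2(b). ∎

## 5. Proof of Theorem C

Let $Z$ be a nonempty invariant set and $\sigma$ a proper congruence on $S$. Then $\kappa(Z,\sigma)$ relates $1_V$ to $0$ exactly when $V\cap Z=\emptyset$. If $V$ meets $Z$, it relates $a1_V$ to $b1_V$ exactly when $a\mathrel\sigma b$. Thus
$$\kappa(Z,\sigma)\text{ is proper, and it determines }\overline Z\text{ and }\sigma.\tag{5.1}$$
This proves uniqueness.

For $(Y,\sigma)$ as in the theorem, $A/\kappa(Y,\sigma)$ is the image of $\varepsilon_{S/\sigma}$ for the minimal groupoid $G|_Y$. It is simple by Proposition 3.1. By Lemma 2.1, $S/\sigma$ is idempotent. So the quotient is idempotent and nonzero, and hence is not a ring.

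Conversely, suppose that $A/\rho$ is simple and not a ring. It is idempotent by Lemma 2.1. By Theorem B, the set
$$Y=\{x:\rho_x\text{ is proper}\}=\{x:(1,0)\notin\rho_x\}$$
is nonempty, closed and invariant.

Fix $x\in Y$, with orbit $O_x$. The semiring $S[G_x^x]/\rho_x$ is idempotent, so a sum in it vanishes only if each summand does. Put $J=\{a\in S:a\mathrel{\rho_x}0\}$, and write $|u|$ for the sum of the coefficients of $u\in S[G_x^x]$. Since group elements are invertible, we obtain
$$a+b\in J\iff a,b\in J,\qquad\qquad u\mathrel{\rho_x}0\iff|u|\in J.\tag{5.2}$$

Define the syntactic congruence of $J$ by
$$a\mathrel{\sigma_x}b\iff\big(cad\in J\Leftrightarrow cbd\in J\big)\text{ for all }c,d\in S .$$
By the first part of (5.2), this is a semiring congruence with idempotent quotient. It is proper because $1\notin J$.

If $u\mathrel{\rho_x}v$, then $cud\mathrel{\rho_x}cvd$ for all $c,d\in S$. So the second part of (5.2) gives $|u|\mathrel{\sigma_x}|v|$.

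For $y,z\in O_x$, choose bisections $B$ and $C$ meeting $G_y^x$ and $G_x^z$ respectively. Then $\hat f(y,z)=|(1_Bf1_C)_x|$ for every $f$. Hence $\rho\subseteq\kappa(O_x,\sigma_x)$. As $\rho$ is maximal, (5.1) gives
$$\rho=\kappa(O_x,\sigma_x)\qquad\text{for every }x\in Y.$$

By (5.1) again, neither $\sigma=\sigma_x$ nor $\overline{O_x}$ depends on $x\in Y$. Therefore every orbit in $Y$ is dense in $Y$, so $Y$ is minimal. Matrix entries between different orbits vanish, so
$$\rho=\bigcap_{x\in Y}\kappa(O_x,\sigma)=\kappa(Y,\sigma).$$

Finally, let $\tau\supseteq\sigma$ be a proper congruence on $S$. Then $\kappa(Y,\tau)$ is proper and contains $\rho$, so it equals $\rho$. Hence $\tau=\sigma$ by (5.1). Thus $S/\sigma$ is simple and idempotent, as required. ∎

## 6. Proof of Theorem D

### A family of groupoids

Let a finite group $\Gamma$ act faithfully on a nonempty finite set $\Omega$. Put $\Lambda=\Omega\sqcup\{*\}$, $X=\Lambda^{\mathbb N}$ and $o={*}{*}{*}\cdots$. Let $\Gamma$ act on $X$ by the homeomorphisms
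$$h(o)=o,\qquad h({*}^n\omega\xi)={*}^n(h\omega)\xi\qquad(n\ge0,\ \omega\in\Omega,\ \xi\in X).$$
Let $\Phi$ be the group of homeomorphisms that, for some $n$, permute the prefixes of length $n$ and leave the rest of each sequence unchanged.

Let $G=G(\Gamma,\Omega)$ be the groupoid of germs of the group generated by $\Gamma$ and $\Phi$. Two homeomorphisms have the same germ at a point when they agree near it. So $G$ is ample, second countable and effective. It is minimal because $\Phi$ has dense orbits.

We compute the isotropy. An element of $\Phi$ that fixes a point is the identity near that point. So the germs of $\Phi$ form a subgroupoid $R$ with trivial isotropy. The germs of elements of $\Gamma$ at points other than $o$ lie in $R$.

Hence each arrow of $G$ is a product of arrows of $R$ and germs $[h,o]$ with $h\in\Gamma$. An arrow of $R$ between two such germs is a loop at $o$, and so is trivial. Thus every arrow lies in $R$ or has the form $\alpha[h,o]\beta$ with $\alpha,\beta\in R$. It follows that the isotropy is trivial outside the orbit of $o$. By faithfulness, $h\mapsto[h,o]$ identifies $\Gamma$ with $G_o^o$.

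**Lemma 6.1.** *For any semiring $S$, the map $\varepsilon_S$ for $G(\Gamma,\Omega)$ is injective if and only if the permutation representation $\pi_S\colon S[\Gamma]\to M_\Omega(S)$ is injective.*

*Proof.* Let $B_h$ be the bisection consisting of all germs of $h\in\Gamma$. For $u=\sum a_hh$, put $\varphi^u=\sum a_h1_{B_h}$. Then $(\varphi^u)_o=u$, and
$$\widehat{\varphi^u}({*}^n\omega'\xi,\ {*}^n\omega\xi)=\pi_S(u)_{\omega',\omega}.\tag{6.1}$$
The entry of $\widehat{\varphi^u}$ at $(o,o)$ is $\sum a_h$, which is the sum of any column of $\pi_S(u)$. All other entries vanish. So $\pi_S(u)$ determines $\widehat{\varphi^u}$, and injectivity of $\varepsilon_S$ implies that of $\pi_S$.

Conversely, suppose that $\pi_S$ is injective, that $\hat f=\hat g$, and that $f(\gamma)\neq g(\gamma)$. If the isotropy at $s(\gamma)$ were trivial, we would have $f(\gamma)=\hat f(r(\gamma),s(\gamma))=g(\gamma)$. So $s(\gamma)$ lies in the orbit of $o$. After translating $f$ and $g$ by bisections, we may assume that $u=f_o$ and $v=g_o$ differ.

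By Lemma 2.2, for $V={*}^nX$ with $n$ large,
$$1_Vf1_V=1_V\varphi^u1_V,\qquad 1_Vg1_V=1_V\varphi^v1_V .$$
Now (6.1) gives $\pi_S(u)=\pi_S(v)$, a contradiction. ∎

**Proposition 6.2.** *Let $\Gamma=(\mathbb Z/6)^2$, and let $\Omega$ be the disjoint union of the sets $\Gamma/H$ over all subgroups $H$ of prime order. Then $\Sigma(G(\Gamma,\Omega))=\mathcal P\setminus\{\mathbb B\}$.*

*Proof.* The subgroups $H$ have trivial intersection, so the action is faithful. By Theorem A and Lemma 6.1, we must show that $\pi_{\mathbb B}$ is not injective and that $\pi_F$ is injective for every field $F$. We write $\Gamma$ multiplicatively.

Every point of $\Omega$ is fixed by some $h\neq1$. So $\sum_{h\ne1}h$ and $\sum_hh$ have the same image under $\pi_{\mathbb B}$.

Now let $\pi_F(u)=0$. For a subgroup $H$, put $N_H=\sum_{h\in H}h$. The module $F[\Gamma/H]$ is isomorphic to $F[\Gamma]N_H$, so $uN_H=0$ whenever $H$ has prime order.

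For $q\in\{2,3\}$, the Sylow subgroup $\Gamma_q\cong(\mathbb Z/q)^2$ is the union of its $q+1$ subgroups of order $q$, and these meet pairwise trivially. This gives the classical norm relation
$$\sum_{|H|=q}N_H-N_{\Gamma_q}=q\cdot1 .$$
Since $N_{\Gamma_q}$ is a multiple of each such $N_H$, we get $qu=0$. Therefore $u=3u-2u=0$. ∎

**Example 6.3.** Let $\Gamma=\mathbb Z/2$ act on three points by a transposition $h$. The four elements of $\mathbb B[\Gamma]$ have distinct matrices. So $G(\Gamma,\Omega)$ is jointly effective, by Lemma 6.1 and Proposition 3.2(b). It is not Hausdorff: if $h\omega=\omega$, then $h$ is the identity on every set ${*}^n\omega X$, so the nontrivial germ $[h,o]$ is a limit of units.

### Completion of the proof

We use the following facts from [SS, Theorem C].

- (i) Simplicity over a field of positive characteristic implies simplicity over all fields of characteristic $0$.
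- (ii) For each set of primes, some second countable, minimal, effective ample groupoid has a simple algebra over exactly those fields whose characteristic is not in that set.
- (iii) Some such groupoid has a simple algebra over no field.

Suppose $\mathbb B\in\Sigma(G)$. Then $G$ is minimal and jointly effective by Theorem A. By Proposition 3.2(a) and Theorem A, the algebra $A_S(G)$ is simple for every simple $S$ with nonzero multiplication. In particular, $\Sigma(G)=\mathcal P$. Together with (i), this shows that only the listed sets can occur.

It remains to realize them. Example 6.3 realizes $\mathcal P$. Proposition 6.2 realizes the case where $P$ is the set of all primes. Each remaining set omits some field. Its field part is realized by (ii) or (iii), and the previous paragraph then excludes $\mathbb B$. ∎

## 7. The closing question of Nam and Zumbrägel

The final remark of [NZ1] leaves open whether the Leavitt path algebra $L_{\mathbb B}(E)$ of the rose with infinitely many petals is simple. It is not. We use the notation of [NZ1, §4].

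**Proposition 7.1.** *If a graph $E$ has an infinite emitter $v$, then $L_{\mathbb B}(E)$ is not simple.*

*Proof.* Let $X_E$ consist of the infinite paths and the finite paths ending at a sink or an infinite emitter. In particular, $v\in X_E$. The algebra $L_{\mathbb B}(E)$ acts on the free $\mathbb B$-semimodule with basis $\{[x]:x\in X_E\}$. A vertex projects onto the paths starting there, an edge $e$ prepends $e$, and $e^*$ removes an initial $e$. Undefined operations give $0$.

Fix an edge $e$ leaving $v$ and a path $y\in X_E$ starting at $r(e)$. Change the action of $e^*$ on one basis vector by setting $e^*[v]=[y]$. The defining relations still hold:

- The relations $r(e)e^*=e^*=e^*v$ hold by the choice of $y$.
- The relations for the products $e^*e'$ are unaffected, since prepending an edge never produces $[v]$.
- The relations at regular vertices do not involve $e^*$.

In the new action, $(v+ee^*)[v]=[v]+[ey]\neq[v]$. So $v+ee^*\neq v$ in $L_{\mathbb B}(E)$. But the natural homomorphism $L_{\mathbb B}(E)\to A_{\mathbb B}(\mathcal G_E)$ sends both elements to $1_{Z(v,v)}\ne0$. It is therefore nonzero and not injective. ∎
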